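# Elliptic Surfaces with Positive μ-Invariant

Claude

*Autonomous unpublished manuscript*

## Introduction

The aim of this paper is to measure the set of elliptic curves over a rational function field of characteristic $p\ge5$ whose Iwasawa $\mu$-invariant does not vanish.

For an elliptic curve over $\mathbb F_q(t)$ this invariant governs the growth of the $p$-primary Selmer group in the constant $\mathbb Z_p$-extension. It is also the dimension of the Tate–Shafarevich group, as suggested by Ulmer [U] and proved by Lai, Longhi, Suzuki, Tan and Trihan [LLSTT]. It is positive exactly when the associated elliptic surface is not Hodge–Witt, that is, when its formal Brauer group has infinite height.

It is shown in [LLSTT] that $\mu=0$ on a dense open set of the curves of given height $d$; see [TTT] for semistable curves and [GRS] for the effect of isogenies. This leaves open how large the exceptional set is. For $d=2$ the surfaces are K3 surfaces, and the answer comes from Artin's work [A2]: the supersingular ones have 8 of the 18 moduli. For $d\ge3$ we know of no earlier bound beyond the statement that the codimension is positive.

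We find that the exceptional set has about half of the $10d-2$ moduli. For all $p\ge5$ and $d\ge2$ we prove (Theorem 4.4) that
$$4d+1\ \le\ \operatorname{codim}\{\mu>0\}\ \le\ 5d .$$
For $p>480d^2$ we prove (Theorem 5.4) that
$$\{\mu=1\}\ \text{ is nonempty and pure of codimension exactly } 5d,$$
and that every component of $\{\mu>0\}$ has codimension $5d-1$ or $5d$. For such $p$ it follows that the finite heights of the formal Brauer groups are precisely the integers from $d-1$ to $6d-2$. We do not determine the exact codimension for small $p$, and for large $p$ we do not exclude components of codimension $5d-1$ on which $\mu\ge2$.

After preliminaries in §1, we bound the dimension from below in §2 by means of purity. In §3 we express the condition $\mu>0$ in de Rham cohomology: a certain isotropic subspace must contain a regular 2-form. This subspace is horizontal, which bounds the dimension from above (§4). We remove the error term for large $p$ in §5 and give some consequences in §6.

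We fix the following notation. The field $k$ is algebraically closed of characteristic $p\ge5$, with ring of Witt vectors $W$, and $d\ge2$. Let $\mathcal W_d\subset\mathbb A^{10d+2}$ be the open set of pairs $(a,b)$ of binary forms of degrees $4d$ and $6d$ such that $\Delta=4a^3+27b^2\ne0$ and no point of $\mathbb P^1$ has both $\operatorname{ord}a\ge4$ and $\operatorname{ord}b\ge6$. The minimal resolution of
$$y^2=x^3+a(t)x+b(t)$$
is an elliptic surface $f:X\to\mathbb P^1$ with zero section $O$. Isomorphism classes of such fibrations correspond to $GL_2$-orbits in $\mathcal W_d$. We have $H^1(X,\mathcal O_X)=0$, $p_g=d-1$ and $b_2=12d-2$. The regular 2-forms are the forms $g(t)\,dt\wedge dx/y$ with $\deg g\le d-2$. Invariants of a non-closed point of $\mathcal W_d$ are those of its geometric fibre.

## §1. Weierstrass equations and the μ-invariant

Let $\lambda$ run over the slopes of Frobenius on $H^2_{\rm cris}(X/W)[1/p]$, counted with multiplicity, and let $\nu:[0,12d-2]\to\mathbb R$ be the Newton polygon. We put
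$$\mu(X)=p_g-\sum_{\lambda<1}(1-\lambda)=p_g+\min_e\,(\nu(e)-e).\tag{1}$$
By Crew's formula [C1] this is the domino number $T^{0,2}$, a nonnegative integer. For a curve over $\mathbb F_q(t)$ it is the Iwasawa invariant as normalized in [LLSTT]; see Cor. 3.4.1 there.

We use Artin's theorem on simultaneous resolution [A1]. A flat proper family of surfaces with rational double points over a henselian local base becomes, after a finite surjective base change, the contraction of a smooth proper family of algebraic spaces whose fibres are the minimal resolutions. Newton polygons in smooth proper families rise on closed subsets ([K2, 2.3.1], [C2]). Hence $\mu$ is upper semicontinuous, and
$$\mathcal N_d=\{\mu>0\}\subset\mathcal W_d$$
is closed.

Let $\mathcal B_d\subset\mathcal W_d$ be the closed set of surfaces with at most $d$ singular fibres.

**(1.1) Lemma.** *We have $\dim\mathcal B_d\le d+2$. The $j$-invariant of a member of $\mathcal B_d$ is nonconstant and inseparable. In particular $\mathcal B_d$ is empty if $p>12d$.*

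*Proof.* We may assume $k$ uncountable. The forms $\Delta$ with at most $d$ distinct zeros depend on $d+1$ parameters. For fixed $\Delta$, the pairs $(a,b)$ are $k(t)$-points of the elliptic curve $4a^3+27b^2=\Delta$. If this curve is constant, all its $k(t)$-points are constant. Otherwise they are countable, by the Lang–Néron theorem. This gives the bound.

Let $\rho$ be the number of singular fibres. If $j$ is constant, then $\operatorname{ord}\Delta\le10$ everywhere, so $\rho>d$. If $j$ is nonconstant and separable, then Szpiro's inequality [PS] for the conductor $\mathfrak n$ gives $12d\le6(\deg\mathfrak n-2)\le12\rho-12$. Finally, $\deg j\le12d$. ∎

**(1.2) Lemma.** *If $X\notin\mathcal B_d$, then $H^0(X,\Omega^1_X)=0$. The Hodge and conjugate spectral sequences of $X$ degenerate, its odd de Rham cohomology vanishes, and its crystalline cohomology is torsion free.*

*Proof.* A regular 1-form $\theta$ induces a section of $f_*\omega_{X/\mathbb P^1}=\mathcal O(d)$. In a singular fibre the component meeting $O$ is rational, so $\theta$ vanishes on its normalization. Thus the section has more than $d$ zeros and is zero. It follows that $\theta=u(t)dt$, and restriction to $O$ shows that $u=0$.

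By Serre duality all Hodge groups of odd total degree now vanish. This implies the other statements. ∎

By cohomology and base change, in a smooth proper family of such surfaces $H^2_{\rm cris}$ is a locally free $F$-crystal, compatible with base change.

**(1.3) Example.** Let $E_0:y^2=x^3+a_0x+b_0$ be an elliptic curve over $k$. Let $r$ be a squarefree form of degree $2d$, and let $C$ be the curve $w^2=r(t)$, of genus $d-1$. The surface $X$ of $(a_0r^2,b_0r^3)$ has $2d$ fibres of type $I_0^*$, so it is not in $\mathcal B_d$. It is birational to $(E_0\times C)/\pm1$.

Its rational $H^2$ is the orthogonal sum of the plane spanned by $O$ and a fibre, the span of a root lattice $D_4^{2d}$, and $H^1(E_0)\otimes H^1(C)$.

Take $E_0$ supersingular and $C$ of $p$-rank $d-2$; such a $C$ exists by [GP]. The only slope less than 1 is then $1/2$, with multiplicity $2(d-2)$. Hence $\mu(X)=1$.

## §2. A lower bound for the dimension

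If $\mu(X)=0$, let $h(X)$ be the number of slopes less than 1. Otherwise put $h(X)=\infty$. This is the height of the formal Brauer group.

The slopes are symmetric about 1, and at least two of them equal 1. Together with (1) this shows that a finite height satisfies
$$d-1\le h\le6d-2.\tag{2}$$
For an integer $e$ in this range we always have $\nu(e)\ge e-p_g$, with equality if and only if $h\le e$. So $h$ is upper semicontinuous. If $h$ is finite, then $(h,h-p_g)$ is a break point of $\nu$.

We need Yang's refinement [Y, Thm. 1.1] of the purity theorem of de Jong and Oort [JO].

**(2.1) Theorem.** (Yang.) *Consider an $F$-crystal over a noetherian local scheme of characteristic $p$ and dimension at least 2. A common break point of the Newton polygons at all non-closed points is also a break point at the closed point.*

We apply it along a chain of subvarieties, as is done for the $p$-rank by Koblitz [Ko, p. 164] and by Faber and van der Geer [FG, Thm. 2.3].

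**(2.2) Proposition.** *Let $Z$ be an irreducible component of $\mathcal N_d$ not contained in $\mathcal B_d$. Then $h$ takes at least $\operatorname{codim}Z$ different finite values on $\mathcal W_d$. In particular $\operatorname{codim}Z\le5d$.*

*Proof.* Choose a closed point of $Z$ that lies neither on $\mathcal B_d$ nor on another component. Let $S_0$ be an integral finite cover of the henselization of $\mathcal W_d$ at this point, carrying a simultaneous resolution. It is local and catenary of dimension $10d+2$. It carries the $F$-crystal $H^2_{\rm cris}$, and $h=\infty$ at its closed point.

Suppose that an integral closed subscheme $S_i$ has been chosen and that its generic height $h_i$ is finite. The subset of $S_i$ where $h>h_i$ is closed and nonempty. Let $S_{i+1}$ be one of its components. Apply Theorem 2.1 to the break point $(h_i,h_i-p_g)$, over the local ring of $S_i$ at the generic point of $S_{i+1}$. It shows that $S_{i+1}$ has codimension one in $S_i$.

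Since $h_0<h_1<\cdots$, by (2) we reach, for some $c\le5d$, a subscheme $S_c$ on which $h=\infty$. Its image lies in $Z$, so $\operatorname{codim}Z\le c$. ∎

## §3. An isotropic subspace in de Rham cohomology

In this section $X\notin\mathcal B_d$. The classes of $O$ and of a fibre span a unimodular plane in $H^2_{\rm cris}(X/W)$. Its orthogonal complement $M$ has rank $12d-4$. It carries a perfect pairing and a $\sigma$-linear Frobenius $\varphi$, with
$$\langle\varphi x,\varphi y\rangle=p^2\sigma\langle x,y\rangle .$$

On $H=M/pM$ we have the Hodge filtration $F^2\subset F^1$ and the conjugate filtration $C_0\subset C_1$. The graded pieces of each have dimensions $d-1$, $10d-2$, $d-1$. Moreover $F^1=(F^2)^\perp$ and $C_1=C_0^\perp$.

Put $M^i=M\cap\varphi^{-1}(p^iM)$. The theorem of Mazur and Ogus [BO, 8.26] says that $F^i$ is the image of $M^i$, that $C_i$ is the image of $p^{-i}\varphi M^i$, and that the maps $p^{-i}\varphi$ induce the $p$-linear inverse Cartier isomorphisms
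$$H/F^1\to C_0,\qquad\gamma:F^1/F^2\to C_1/C_0,\qquad F^2\to H/C_1 .$$
In particular $\langle\gamma x,\gamma y\rangle=\langle x,y\rangle^p$. Note that $M^1$ is the full inverse image of $F^1$.

For a subspace $U\subset H$ we write $U^{1,1}$ for the image of $U\cap F^1$ in $F^1/F^2$. The following construction is used for K3 surfaces by Ogus [O]; see also [GK].

**(3.1) Definition.** Put $I_0=0$, and let $I_{i+1}\subset C_1$ be the inverse image of the span of $\gamma(I_i^{1,1})$. These subspaces increase. We denote their union by $I$ and put
$$A=I\cap F^2,\qquad\alpha=\dim A,\qquad n=\dim I^{1,1}.$$

By induction $I$ is isotropic. It contains $C_0$, and $I/C_0=\gamma(I^{1,1})$. Thus $\dim I=p_g+n$, and the image of $I$ in $H/F^1$ has dimension $p_g-\alpha$.

**(3.2) Proposition.** *We have $\alpha\le\mu(X)$. If $\alpha=0$, then $\mu(X)=0$.*

*Proof.* Put $N=I\cap F^1$, and let $M'\subset M$ be the inverse image of $N^\perp$. Since $C_0\subset N^\perp$, the lattice $M'$ is stable under $\varphi$.

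Suppose that $x\in M'$ reduces into $F^1$. Its class in $F^1/F^2$ is orthogonal to $I^{1,1}$. Hence the reduction of $p^{-1}\varphi x$ is orthogonal to $I$, and $\varphi x\in pM'$. The rank of $\varphi$ on $M'/pM'$ is therefore at most the dimension of the image of $N^\perp$ in $H/F^1$. That image is the annihilator of $A$ and has dimension $p_g-\alpha$.

The Newton polygon of $M'$ lies on or above its Hodge polygon [K2, 1.4.1]. So $\sum_{\lambda<1}(1-\lambda)\le p_g-\alpha$, which is the first statement.

Now let $\alpha=0$ and put $e=\dim I$. Let $\tilde I$ be any direct summand of $M$ lifting $I$. It has a basis $x_1,\dots,x_{p_g},y_1,\dots,y_n$, where the $x_i$ give a basis of $H/F^1$ and the $y_j\in M^1$ give a basis of $I^{1,1}$. The elements $\varphi x_i$ and $p^{-1}\varphi y_j$ reduce to a basis of $I$, so they span another such summand $\tilde I'$.

Thus $\wedge^e\varphi$ sends a generator of $\wedge^e\tilde I$ to $p^n$ times a generator of $\wedge^e\tilde I'$. By iteration, no power $(\wedge^e\varphi)^r$ is divisible by $p^{nr+1}$. Hence the sum of the $e$ smallest slopes of $M$ is at most $n=e-p_g$. By (1) we get $\mu(X)=0$. ∎

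The maximal isotropic subspaces of $M[1/p]$ have dimension $m=6d-2$ and form two families. Two of them belong to the same family if and only if their intersection has even codimension in each. The families are compatible with reduction modulo $p$.

**(3.3) Lemma.** *Frobenius preserves each of the two families.*

*Proof.* A maximal isotropic subspace $L$ determines a generator $v_L$ of $\det M[1/p]=\det L\otimes\det L^\vee$. It depends only on the family of $L$ and changes sign with the family. We have $\varphi(v_L)=p^{2m}v_{\varphi L}=\varepsilon p^{2m}v_L$ with $\varepsilon=\pm1$, and we must show that $\varepsilon=1$.

Consider a smooth family over $k'[[u]]$, with $k'$ algebraically closed. Its crystal is a free module over $W(k')[[u]]$, and it has a maximal isotropic summand by Hensel's lemma. The same equation holds over this domain, so both fibres have the same sign. Since $\mathcal W_d-\mathcal B_d$ is irreducible, simultaneous resolution shows that $\varepsilon$ is constant on it.

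We compute $\varepsilon$ in Example 1.3, with $E_0$ ordinary. The slope zero line of $H^1(E_0)$, tensored with $H^1(C)$, is a $\varphi$-stable maximal isotropic subspace of $H^1(E_0)\otimes H^1(C)$. The form $D_4\otimes\mathbb Q_p$ is split, and $\varphi$ acts on it as $p$. So $M[1/p]$ has a $\varphi$-stable maximal isotropic subspace. ∎

**(3.4) Proposition.** *We have $n\le5d-1$. If $\mu(X)=1$, then $n\le5d-2$.*

*Proof.* The first inequality holds because $I^{1,1}$ is isotropic.

Suppose that $\mu=1$ and $n=5d-1$. By Proposition 3.2 the space $A$ is a line, say $A=k\omega$. Also $I$ is maximal isotropic. Lift it to an isotropic summand $\tilde I$ with basis
$$x_1,\dots,x_{p_g-1},\ y_1,\dots,y_n,\ w.$$
Here the $x_i$ give a basis of the annihilator of $\omega$ in $H/F^1$, the $y_j\in M^1$ give a basis of $I^{1,1}$, and $w$ lifts $\omega$.

Write $w=w'+pz$ with $w'\in M^2$. From $\varphi w'\in p^2M$ we get $\langle w',w'\rangle\in p^2W$. As $\langle w,w\rangle=0$, the reduction of $z$ is orthogonal to $\omega$. So $z$ is congruent modulo $M^1$ to a combination of the $x_i$. Subtracting $p$ times this combination from $w$, we may assume that $w\in M^2$.

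The elements $\varphi x_i$, $p^{-1}\varphi y_j$ and $p^{-2}\varphi w$ now have independent reductions. All but the last lie in $I$, and the last is not in $C_1$. Thus the saturation of $\varphi\tilde I$ reduces to a subspace meeting $I$ in codimension one. This contradicts Lemma 3.3. ∎

**(3.5) Lemma.** *Let $X_0$ be an elliptic surface over $\mathbb P^1$ with a section, of height $d_0$, with nonconstant separable $j$-invariant. Let $X\dashrightarrow X_0$ be dominant, of degree prime to $p$. Suppose that a nonzero $\omega\in A$ is the pull-back of a rational 2-form $\omega_0$. Then $d_0\ge2$ and $\mu(X_0)>0$.*

*Proof.* Blow up points of $X$ to obtain a morphism $\pi:X'\to X_0$. The form $\omega_0=\operatorname{Tr}(\omega)/\deg\pi$ is regular, so $d_0\ge2$. By Lemma 1.1, Definition 3.1 applies to $X_0$.

Pull back to $X'$, apply the adjoint $\pi_*$ of $\pi^*$, and project orthogonally. This gives a morphism of $F$-crystals $M(X)\to M(X_0)$. Modulo $p$ it sends $\omega$ to $(\deg\pi)\,\omega_0\ne0$. The spaces $F^i$, $C_i$ and the map $\gamma$ are functorial in the crystal, hence so is $A$. Therefore $A(X_0)\ne0$, and Proposition 3.2 applies. ∎

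## §4. An upper bound for the dimension

Let $\eta$ be a point of $\mathcal N_d-\mathcal B_d$ whose closure has dimension $s$. Let $(a,b)$ be the equation over $k(\eta)$. Choose the coordinate $t$ so that the fibre at infinity is smooth, and let $t_1,\dots,t_\rho$ be the distinct roots of $\Delta$. Put
$$K=k(\eta)(t_1,\dots,t_\rho)^{\rm sep},\qquad T=\operatorname{Der}_k(K).$$
Then $\dim_KT=s$. An element of $T$ is determined by its values on the $t_i$ and on the coefficients of $a$ and $b$.

Tate's algorithm at $t_i$ requires only roots of polynomials of degree at most 3. These lie in $K$, because $p\ge5$. So the smooth surface $X$ is defined over $K$, and every singular fibre has a $K$-rational singular point.

The space $H$, its filtrations and $\gamma$ are defined over $K$, and so are $I$ and $A$. For the Gauss–Manin connection $\nabla$, the $C_i$ are horizontal, and the elements $\gamma(x)$ are horizontal sections of $C_1/C_0$ [K1, §2.3]. Hence *$I$ is stable under $\nabla$*.

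For $\xi\in T$ and $\omega\in F^2$, write $\xi\cdot\omega$ for the class of $\nabla_\xi\omega$ in $F^1/F^2$. By Proposition 3.2 we can choose a nonzero form
$$\omega=g(t)\,dt\wedge dx/y\in A.$$
Then $T\cdot\omega\subset I^{1,1}$. With $T_\omega=\{\xi\in T:\xi\cdot\omega=0\}$ we obtain
$$s\le n+\dim T_\omega.\tag{3}$$
After a coordinate change over $k$ we may also assume that $\deg g=d-2$.

Cover $X$ by affine open sets $U$, and extend $\xi\in T$ to derivations $\xi_U$ of $\mathcal O_U$. We call an extension $v$ of $\xi$ to $K(X)$ *adapted to $\omega$* if each contraction $\iota_{\xi_U-v}\omega$ is regular on $U$. This means that the poles of $v$ are bounded by the divisor of $\omega$.

**(4.1) Lemma.** *An adapted extension $v$ exists if and only if $\xi\in T_\omega$. It is then unique, and $\nabla_\xi\omega$ is the Lie derivative $L_v\omega$. The derivation $v$ restricts to a derivation $\delta$ of $K(t)$, and there is a $c\in K(t)$ with*
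$$v(x)=2cx,\qquad v(y)=3cy,\qquad\delta a=4ca,\qquad\delta b=6cb.\tag{4}$$

*Proof.* The class $\nabla_\xi\omega$ is represented by the Čech–de Rham cocycle $(L_{\xi_U}\omega,\ \iota_{\xi_U-\xi_V}\omega)$, with the usual sign conventions [K1, §1.4]. The second component represents $\xi\cdot\omega$.

This component has the form $\beta_U-\beta_V$, with regular 1-forms $\beta_U$, if and only if there is a $v$ with $\iota_{\xi_U-v}\omega=\beta_U$ for all $U$. In that case, subtracting the coboundary of $(\beta_U)$ leaves $(L_v\omega,0)$. Uniqueness follows from $H^0(X,\Omega^1)=0$.

The divisor of $\omega$ is vertical. So $v$ is regular on the generic fibre and preserves its ring of global functions $K(t)$. By uniqueness $v$ commutes with $y\mapsto-y$. Hence $v(x/y)$ vanishes at the origin, and $v$ does not increase pole orders there. It follows that $v(x)=c_1x+c_0$ and $v(y)=c_2y$ with $c_i\in K(t)$. Applying $v$ to the Weierstrass equation gives (4). ∎

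**(4.2) Definition.** We call $\xi\in T_\omega$ *regular* if $\delta(t)$ is a polynomial whose value at $t_i$ is $\xi(t_i)$ for all $i$.

**(4.3) Lemma.** *The regular elements form a subspace of $T_\omega$ of dimension at most 4 and of codimension at most $d-2$.*

*Proof.* By uniqueness, $v$, $\delta$ and $c$ depend linearly on $\xi$. The derivation $gv$ is regular over the affine line, and $v$ is regular near the fibre at infinity. So $g\,\delta(t)$ is a polynomial of degree at most $d$.

At a $K$-rational singular point of the fibre over $t_i$, the function $t-t_i$ lies in the square of the maximal ideal. By the Leibniz rule the polynomial $g\,\delta(t-t_i)$ therefore vanishes at $t_i$.

Let $\ell$ be the polynomial of degree less than $\rho$ with $\ell(t_i)=\xi(t_i)$ for all $i$. We have shown that
$$g\,(\delta(t)-\ell)\Big/\prod_i(t-t_i)$$
is a polynomial. It is divisible by $g$ exactly when $\xi$ is regular. This is a system of $d-2$ linear conditions.

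If $\xi$ is regular, then $\deg\delta(t)\le2$. So three further conditions give $\delta(t)=0$, and hence $\xi(t_i)=0$ for all $i$. Then $12c=\delta\Delta/\Delta$ lies in $K$, and one more condition gives $c=0$. By (4), $\xi$ now kills the coefficients of $a$ and $b$. Thus $\xi=0$. ∎

**(4.4) Theorem.** *Let $p\ge5$ and $d\ge2$. Every irreducible component of $\mathcal N_d$ has codimension at least $4d+1$ in $\mathcal W_d$. There are components not contained in $\mathcal B_d$, and each of these has codimension at most $5d$.*

*Proof.* A component contained in $\mathcal B_d$ has dimension at most $d+2$. At the generic point of any other component, (3), Proposition 3.4 and Lemma 4.3 give
$$s\le(5d-1)+(d+2)=6d+1.$$
Since $\dim\mathcal W_d=10d+2$, this proves the first statement. The second follows from Example 1.3 and Proposition 2.2. ∎

## §5. The dimension for large p

We keep the notation of §4. Our purpose is to remove the term $d-2$ that comes from Lemma 4.3. We begin with constant $j$-invariants, where $p$ may still be any prime $\ge5$.

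**(5.1) Lemma.** *If $j\in K$, then $s\le4d+1$.*

*Proof.* This is clear if $b=0$. If $ab\ne0$, then over $\overline K$ we have $(a,b)=(a_0r^2,b_0r^3)$ with constants $a_0,b_0$ and $\deg r=2d$. So $s\le2d+2$.

Let $a=0$. The cube roots of unity act on $X$ through $x$. They act on $F^2$ by a nontrivial character $\chi$, and on $H/F^1$ by $\bar\chi$. The inverse Cartier maps raise characters to the power $p$. If $p\equiv1\pmod3$, then $I\subset H_{\bar\chi}$, which contradicts $A\ne0$.

So $p\equiv2\pmod3$. Let $n_\chi$ and $n_{\bar\chi}$ be the dimensions of the corresponding eigenspaces of $I^{1,1}$. Computing $\dim I_\chi$ with each of the two filtrations gives
$$\alpha+n_\chi=p_g+n_{\bar\chi}.$$
Hence $2n_\chi\le n+p_g\le6d-2$. The action commutes with $\nabla$, so $T\cdot\omega$ lies in the $\chi$-eigenspace. By Lemma 4.3 we get $s\le(3d-1)+(d+2)$. ∎

From now on $p>480d^2$ and $j\notin K$. Then $j$ is separable. Each $\xi\in T$ has a unique extension $\delta$ to $K(t)$ with $\delta j=0$, and (4) defines an extension $v$ to $K(X)$ that is regular on the generic fibre. For $\xi\in T_\omega$ it is the extension of Lemma 4.1.

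These derivations $v$ depend linearly on $\xi$, so their poles lie in a fixed finite set of fibres. Choose $\omega\in A$ whose order of vanishing along each of these fibres is minimal among the elements of $A$. Then for $\xi\in T_\omega$ the derivation $v$ is adapted to every element of $A$. By Lemma 4.1 and the horizontality of $I$ we have $L_vA\subset A$.

Write $A=\mathcal U\cdot dj\wedge dx/y$, with $\mathcal U\subset K(t)$. By (4), for $\xi\in T_\omega$ we have
$$(\delta-c)\,\mathcal U\subset\mathcal U.\tag{5}$$
Since $\delta(a/b)=-2c\,a/b$, the span of the functions $u_1u_2\,a/b$ with $u_1,u_2\in\mathcal U$ is stable under $\delta$.

Put $D=3a'b-2ab'$, where the prime denotes $d/dt$, and regard $D$ as a form of degree $10d-2$. Up to a constant, $j'=a^2bD/\Delta^2$. We multiply the above span by $a^3b^4/\Delta^3$, which lies in $k[j]$. We obtain the $\delta$-stable space
$$V=\big\langle\, g_1g_2\,b\Delta/D^2\ :\ g_i\,dt\wedge dx/y\in A\,\big\rangle .$$
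Its elements have poles bounded by $2\operatorname{div}D$, a divisor of degree $20d-4$. Put $L=K(j,V)\subset K(t)$.

The next lemma is a variant of a principle of Arbarello and Cornalba [AC]: in characteristic zero, a general member of a varying family of birationally mapped curves must move in the normal direction.

**(5.2) Lemma.** *If $L=K(t)$, then every $\xi\in T_\omega$ is regular.*

*Proof.* By the proof of Lemma 4.3, regularity need only be checked at the zeros $z$ of $g$. These lie in $K$, as $\deg g<p$. Put $\varpi=t-z$ and write $\operatorname{ord}_z\delta(\varpi)=1-e$. We must exclude $e\ge2$, and also $e=1$ when the fibre over $z$ is singular.

Suppose $e\ge1$. If the order of a function at $z$ is prime to $p$, then $\delta$ lowers it by exactly $e$. This has the following consequence.

$(*)$ *Let $P\subset K(t)$ be a $\delta$-stable $K$-subspace whose elements have degree less than $p$. Then the order at $z$ of every nonzero element of $P$ is a nonnegative multiple of $e$.*

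Indeed, otherwise repeated application of $\delta$ would give an infinite decreasing sequence of nonzero orders between $-p$ and $p$.

Suppose $e\ge2$. By the primitive element theorem there is a $w\in V$ with $K(j,w)=K(t)$. Put $m=\deg j\le12d$ and $\beta=20d$. Let $P$ be the sum of the spaces $j^iV^l$ for $0\le i\le\beta$ and $0\le l<m$. It is stable under $\delta$. The poles of its elements are bounded by a divisor of degree at most $(2m-1)\beta$, which is less than $p$.

The functions $j^iw^l$ are linearly independent. On the other hand, $\dim P$ is the number of orders at $z$ that occur in $P$. So $(*)$ gives
$$(\beta+1)m\le\dim P\le\tfrac12(2m-1)\beta+1,$$
which is false.

Now suppose that $e=1$ and that the fibre is singular. By $(*)$ for $\langle1,j\rangle$, the function $j$ has no pole at $z$. Neither $j$ nor $j-1728$ vanishes at $z$, because $\delta$ kills both. Hence the orders of $a$, $b$, $\Delta$ at $z$ are $2$, $3$, $6$. It follows that $c=\delta\Delta/(12\Delta)$ differs from $\delta(\varpi)/(2\varpi)$ by a function regular at $z$.

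Take $u\in\mathcal U$ of minimal order $i$ at $z$. Since $uj'$ is a polynomial of degree at most $d-2$, we have $|i|\le12d$. So $i-\frac12\ne0$ in $K$, and $(\delta-c)u$ has order $i-1$. This contradicts (5). ∎

**(5.3) Lemma.** *If $L\ne K(t)$, then $s\le4d+5$.*

*Proof.* Write $L=K(\psi)$, where $\psi$ has degree $m$ with $2\le m\le12d$. Let $\omega=u\,dj\wedge dx/y$, and put $a_0=a/u^4$ and $b_0=b/u^6$. Both $a_0/b_0=u^2a/b$ and $a_0^3/b_0^2=a^3/b^2$ lie in $L$. Hence so do $a_0$ and $b_0$.

We now work over $\overline K$. Let $X_0$ be the elliptic surface of $y_0^2=x_0^3+a_0x_0+b_0$ over the $\psi$-line, and let $d_0$ be its height. Then $X$ is birational to the base change of $X_0$ by $\psi$, and $\omega$ is the pull-back of $dj\wedge dx_0/y_0$. By Lemma 3.5 we have $d_0\ge2$ and $X_0\in\mathcal N_{d_0}$.

The function $\psi^{d_0-2}$ is a quotient of two regular 2-forms on $X_0$, hence also on $X$. Thus $m(d_0-2)\le d-2$, and so $2d_0\le d+2$.

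If $\psi$ ramifies at a point lying over a smooth fibre of $X_0$, then $\omega$ vanishes along the fibre at that point. So $\psi$ has at most $d-2$ branch points outside the discriminant of $X_0$.

By Theorem 4.4 we have $\dim\mathcal N_{d_0}\le6d_0+1$. The $GL_2$-orbit of a minimal equation of $X_0$ has dimension 4, since $j$ is nonconstant. Four general hyperplanes defined over $k$ meet this orbit and cut $\mathcal N_{d_0}$ properly. Hence, in suitable coordinates, $X_0$ is defined over a field of transcendence degree at most $6d_0-3$ over $k$.

Adjoin to this field the branch points of $\psi$, and let $k_0$ be the algebraic closure of the result. The cover $\psi$ is tame, so it descends to $k_0$ after a change of the coordinate $t$. Therefore $(a,b)$ is $GL_2(\overline K)$-equivalent to a $k_0$-point, and
$$s\le(6d_0-3)+(d-2)+4\le4d+5.$$
This proves the lemma. ∎

**(5.4) Theorem.** *Let $d\ge2$ and $p>480d^2$. The locus $\{\mu=1\}$ in $\mathcal W_d$ is nonempty and pure of codimension $5d$. Every irreducible component of $\mathcal N_d$ has codimension $5d-1$ or $5d$.*

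*Proof.* The set $\mathcal B_d$ is empty. So by Proposition 2.2 every component of $\mathcal N_d$ has dimension $s\ge5d+2$. We claim that at its generic point
$$s\le\max(n+4,\ 5d+2).$$
For $d=2$ this follows from (3) and Lemma 4.3. For $d\ge3$ we have $4d+5\le5d+2$, so the claim holds in the situations of Lemmas 5.1 and 5.3. In the remaining case Lemmas 5.2 and 4.3 give $\dim T_\omega\le4$, and we apply (3).

Proposition 3.4 now gives $s\le5d+3$, and $s\le5d+2$ if the generic value of $\mu$ is 1. Finally, $\{\mu=1\}$ is open in $\mathcal N_d$, and it is nonempty by Example 1.3. ∎

**Remark.** The main use of the hypothesis on $p$ is statement $(*)$. In small characteristic a cusp such as $y^2=(x-\lambda)^p$ can move without moving the curve to first order. We do not know whether this produces larger components of $\mathcal N_d$.

## §6. Consequences and examples

**(6.1) Heights of formal Brauer groups.** For $p>480d^2$, the finite heights of the formal Brauer groups of the surfaces in $\mathcal W_d$ are exactly $d-1,d,\dots,6d-2$. This follows from (2), Proposition 2.2 and Theorem 5.4. For every $p\ge5$, Theorem 4.4 shows in the same way that at least $4d+1$ of these $5d$ values occur.

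**(6.2) Finite fields.** Take $k=\overline{\mathbb F}_p$. The set $\mathcal N_d$ is defined over $\mathbb F_p$. Fix $p$ and $d$, and let $q$ run through the powers of $p$. The proportion of equations in $\mathcal W_d(\mathbb F_q)$ with $\mu>0$ is $O(q^{-4d-1})$, and it is $O(q^{-5d+1})$ if $p>480d^2$. Generic vanishing alone gives $O(q^{-1})$. By the Lang–Weil estimate, the proportion is at least $(1-o(1))\,q^{-5d}$ as $q$ runs through the powers of a suitable $q_0$.

**(6.3) Large Picard numbers.** If $\mu(X)=0$, then the slope 1 has multiplicity $12d-2-2h\le10d$. So every surface whose Picard number exceeds the complex bound $10d$ lies in $\mathcal N_d$. Families of such surfaces, in particular of supersingular or unirational ones, therefore have codimension at least $4d+1$.

**(6.4) $d=2$.** Here $\mu\le1$, and every element of $T_\omega$ is regular. So for all $p\ge5$, §§2–4 show that $\mathcal N_2-\mathcal B_2$ is pure of codimension 10. We recover the 8 moduli of supersingular elliptic K3 surfaces with a section. Proposition 3.4 corresponds to the known fact that these surfaces cannot have Artin invariant 10.

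**(6.5) $d=3$.** There are 28 moduli in all. The surfaces with $\mu=1$ in Example 1.3 come from genus 2 curves of $p$-rank 1, so they have 2 moduli. By Theorem 4.4, each of them lies in a component of $\{\mu=1\}$ with at least 13 moduli. By Lemma 5.1 the general member of this component has nonconstant $j$-invariant. For $p>4320$ the number of moduli is exactly 13.
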